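\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[left=3cm,top=3.8cm,right=3cm]{geometry}

\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Intersecting thick sets without games]{Intersecting thick compact sets in $\R^d$ without games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Falconer--Yavicoli lower bound for the Hausdorff dimension of a countable intersection of thick compact sets in $\R^d$. The potential game and the Cantor set construction of the original proof are replaced by one induction on the size of a dyadic cube. The hypotheses and constants are the original ones, and the resulting bound is somewhat stronger. We include an application to finite patterns.
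\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hausdorff dimension gives information about the intersection of two sets in general position, see \cite{Mat}, but it cannot decide whether two given sets meet. For this one needs control of their gaps. On the line such control is provided by Newhouse's thickness \cite{New}: two interleaved Cantor sets have a common point as soon as their thicknesses have product greater than $1$. Falconer and Yavicoli \cite{FY} extended thickness to $\R^d$ and proved that countably many sets of large enough thickness have an intersection of dimension close to $d$. The purpose of this paper is to give a short proof of their theorem.

We begin with their definition. Let $C\subset\R^d$ be compact. Denote by $E$ the unbounded component of $\R^d\setminus C$, or the union of the two unbounded components if $d=1$. The other components are the \emph{bounded gaps} of $C$. They are open sets, and as in \cite{FY} they are listed as $G_1,G_2,\dots$ with $\diam G_1\geq\diam G_2\geq\cdots$.

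\begin{definition}[Thickness]\label{def:thickness}
If $C$ has a bounded gap, its \emph{thickness} is
\[
\tau(C):=\inf_n\frac{\dist(G_n,\,E\cup G_1\cup\dots\cup G_{n-1})}{\diam G_n}.
\]
Otherwise $\tau(C):=\infty$ if $C$ has an interior point, and $\tau(C):=0$ if not.
\end{definition}

Logarithms are natural, balls have positive radius, and $\infty^{-s}=0$ for $s>0$. Three constants will be used, of which $K_1$ and $K_2$ are those of \cite{FY}:
\[
K_0:=(8\sqrt d)^d,\quad
K_1:=\frac{2d(24\sqrt d)^d\log(16\sqrt d)}{1-2^{-d}},\quad
K_2:=\bigg(\frac{(24\sqrt d)^d(1+2\cdot4^d)}{1-2^{-d}}\bigg)^2.
\]
The following is the main theorem of \cite{FY}, with the middle term of \eqref{eq:main} added.

\begin{theorem}[Intersection theorem]\label{thm:main}
Let $(C_i)_i$ be a finite or countable family of compact subsets of $\R^d$, with thicknesses $\tau_i>0$ and unbounded complementary components $E_i$. Suppose that
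\begin{enumerate}[(i)]
\item $D:=\sup_i\diam C_i$ is finite;
\item $B$ is a ball disjoint from every $E_i$;
\item with $\beta:=\min\{1/4,\ \diam B/D\}$, some $c\in(0,d)$ satisfies
\[
\sum_i\tau_i^{-c}\leq\frac1{K_2}\beta^c(1-\beta^{d-c}).
\]
\end{enumerate}
Then, writing $T:=\big(\sum_i\tau_i^{-c}\big)^{1/c}$,
\begin{equation}\label{eq:main}
\dim_H\Big(B\cap\bigcap_iC_i\Big)\ \geq\ d-6K_0T^d\ \geq\ d-K_1\frac{T^d}{\beta^d|\log\beta|}\ >\ 0.
\end{equation}
\end{theorem}

We obtain this by choosing the exponent $s$ in a criterion for positive Hausdorff measure $\mathcal H^s$.

\begin{theorem}[Criterion for positive measure]\label{thm:criterion}
Assume (i) and (ii) of Theorem \ref{thm:main}. Let $0<s<d$ and $\sigma:=K_0\sum_i\tau_i^{-s}$. If
\begin{equation}\label{eq:criterion}
\sigma\leq1-2^{s-d}\qquad\text{and}\qquad\sigma<\Big(\frac{\diam B}{D}\Big)^s,
\end{equation}
then $\mathcal H^s\big(B\cap\bigcap_iC_i\big)>0$.
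\end{theorem}

The proof in \cite{FY} shows that thick sets are winning for a potential game. It then bounds the dimension of a winning set by building a Cantor set inside it, many moves at a time, following Broderick, Fishman and Simmons \cite{BFS} and Yavicoli \cite{Yav}. That construction occupies the appendix of \cite{FY}. The recent affine versions \cite{HMS,How} also rest on potential games.

Here we work with the dyadic net content and remove the gaps from small to large. A cube meets at most one large gap of each $C_i$, so one scale of gaps costs it at most a fraction $\sigma$ of its content. On the other hand, the $2^d$ children of a cube have a total content $2^{d-s}$ times that of the cube. The first condition in \eqref{eq:criterion} says that this surplus pays for the loss, so that nothing accumulates from one scale to the next.

The ingredients have precedents. Net content and its behaviour under subdivision are classical, see \cite[Chapter 5]{Fal85}. The recovery of full content on passing to larger cubes underlies Falconer's theory of large intersection classes \cite{Fal94}. Our induction is a leaves-to-root counterpart of Miller's weight argument for forbidden words \cite{Mil}, which Rosenfeld and Shen \cite{RS} formulated on trees under a condition closely resembling the first one in \eqref{eq:criterion}. Badziahin, Harrap, Nesharim and Simmons \cite[Theorem 4.6]{BHNS} obtained a qualitative dimension bound for potential winning sets by treating a set of small dimension as one more obstacle; we use covers in a similar spirit. No result of these works is assumed below.

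Section \ref{sec:content} contains the induction, and Section \ref{sec:bound} deduces the two theorems. Section \ref{sec:patterns} applies the criterion to patterns.

\section{Thickness and net content}\label{sec:content}

Throughout this section $s\in(0,d)$ is fixed.

\subsection*{Definition of the net content}
A \emph{dyadic cube} is a set $Q=2^{-n}(z+[0,1)^d)$ with $n\in\Z$ and $z\in\Z^d$. Its side is $\ell(Q)=2^{-n}$, and it is the disjoint union of $2^d$ dyadic cubes of half this side, its \emph{children}. Two dyadic cubes are either nested or disjoint. The \emph{net content} of $X\subset\R^d$ is
\[
M(X):=\inf\Big\{\sum_j\ell(R_j)^s:\ X\subset\bigcup_jR_j,\ \text{each $R_j$ a dyadic cube}\Big\}.
\]
It is monotone and countably subadditive.

\begin{lemma}[Properties of the content]\label{lem:content}
Let $Q$ be a dyadic cube and $X\subset\R^d$.
\begin{enumerate}[(a)]
\item $M(U)\leq2^d(2\diam U)^s$ for every non-empty bounded open set $U$.
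\item $M(Q)\geq\ell(Q)^s$.
\item If $M(X\cap Q')\geq2^{-d}\ell(Q)^s$ for every child $Q'$ of $Q$, then $M(X\cap Q)\geq\ell(Q)^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a power of two $\ell$ with $\diam U<\ell\leq2\diam U$. Then $U$ meets at most $2^d$ dyadic cubes of side $\ell$.

For (b) and (c), a cover that uses a cube containing $Q$ already costs at least $\ell(Q)^s$, so we need only consider covers by proper subcubes $R_j$ of $Q$. In (b), comparing volumes gives $\sum_j\ell(R_j)^s\geq\ell(Q)^{s-d}\sum_j\ell(R_j)^d\geq\ell(Q)^s$. In (c), each $R_j$ lies in exactly one child, so the cover splits into $2^d$ covers, each costing at least $2^{-d}\ell(Q)^s$.
\end{proof}

\subsection*{The content left after removing gaps}
Thickness enters only through the next observation.

\begin{observation}\label{obs:gaps}
Let $C$ be compact with thickness $\tau>0$.
\begin{enumerate}[(a)]
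\item A cube $Q$ meets at most one bounded gap $G$ with $\tau\diam G>\diam Q$.
\item Every bounded gap $G$ satisfies $\tau\diam G\leq\diam C$.
\end{enumerate}
\end{observation}

Indeed, by Definition \ref{def:thickness}, two distinct gaps as in (a) are at distance greater than $\diam Q$. For (b), we have $\tau\diam G\leq\dist(G,E)\leq\diam C$, because $\partial G$ and $\partial E$ are non-empty subsets of $C$.

\begin{proposition}\label{prop:key}
Let $(C_i)_i$ be a countable family of compact sets with thicknesses $\tau_i>0$ and diameters at most $D$, and suppose that $\sigma:=K_0\sum_i\tau_i^{-s}\leq1-2^{s-d}$. Select finitely many bounded gaps of these sets, and let $X$ be the complement of their union. Then
\[
M\big(X\cap[0,1)^d\big)\geq1-\sigma\Big(\frac{D}{2\sqrt d}\Big)^s.
\]
\end{proposition}

\begin{proof}
For $r>0$ let $X_r$ be what remains of $\R^d$ after removing, for every $i$, the selected gaps $G$ of $C_i$ with $\tau_i\diam G\leq r$. Since the selection is finite, $X_r=\R^d$ for all small $r$. By Observation \ref{obs:gaps}(b), $X_D=X$.

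Let $Q$ be a dyadic cube. A point of $X_{\diam Q}\cap Q$ outside $X_r$ lies in a gap $G$ of some $C_i$ with $\diam Q<\tau_i\diam G\leq r$. For each $i$ at most one such gap meets $Q$, by Observation \ref{obs:gaps}(a), and its content is at most $2^d(2r/\tau_i)^s$, by Lemma \ref{lem:content}(a). Summing over $i$ and using $2^d(4\sqrt d)^s\leq K_0$, we get
\begin{equation}\label{eq:loss}
M(X_r\cap Q)\geq M(X_{\diam Q}\cap Q)-\sigma\Big(\frac{r}{2\sqrt d}\Big)^s\qquad\text{for all }r>0.
\end{equation}

We claim that every dyadic cube $Q$ satisfies
\begin{equation}\label{eq:full}
M(X_{\diam Q}\cap Q)\geq\ell(Q)^s.
\end{equation}
For all sufficiently small cubes this is Lemma \ref{lem:content}(b). Suppose that it holds for each child $Q'$ of $Q$. Applying \eqref{eq:loss} to $Q'$ with $r=\diam Q=2\sqrt d\,\ell(Q')$ gives
\[
M(X_{\diam Q}\cap Q')\ \geq\ (1-\sigma)\ell(Q')^s\ \geq\ 2^{s-d}\ell(Q')^s\ =\ 2^{-d}\ell(Q)^s.
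\]
By Lemma \ref{lem:content}(c), \eqref{eq:full} holds for $Q$, and the claim follows by induction.

The proposition is \eqref{eq:loss} combined with \eqref{eq:full}, for $Q=[0,1)^d$ and $r=D$.
\end{proof}

\section{The dimension bound for intersections}\label{sec:bound}

Compactness lets us pass from finitely many gaps to all of them.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
After a homothety we may assume that $B$ is concentric with $[0,1]^d$ and has diameter $2\sqrt d$, so that $[0,1]^d\subset B$. Let $(U_j)_j$ be a countable cover of $B\cap\bigcap_iC_i$ by non-empty bounded open sets. By (ii), a point of $[0,1]^d$ that lies in no $U_j$ belongs to a bounded gap of some $C_i$. Hence the compact set $[0,1]^d$ is covered by the $U_j$ together with finitely many bounded gaps. If $X$ is the complement of the union of these gaps, then $X\cap[0,1)^d\subset\bigcup_jU_j$. Lemma \ref{lem:content}(a) and Proposition \ref{prop:key} now give
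\[
2^{d+s}\sum_j(\diam U_j)^s\ \geq\ M\big(X\cap[0,1)^d\big)\ \geq\ 1-\sigma\Big(\frac{D}{\diam B}\Big)^s\ >\ 0.
\]
This lower bound is independent of the cover, and Hausdorff measure can be computed with open covers. Thus $\mathcal H^s(B\cap\bigcap_iC_i)>0$.
\end{proof}

What remains is to check \eqref{eq:criterion} for the right exponent. The only fact needed about the constants is
\begin{equation}\label{eq:constants}
6K_0\leq K_1\leq\sqrt{K_2}.
\end{equation}
The first inequality holds because $K_1\geq2(24\sqrt d)^d=2\cdot3^dK_0$, and the second because $d\log(16\sqrt d)\leq d(d+2)\leq4^d$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $T=0$, no $C_i$ has a bounded gap, so $B\subset\bigcap_iC_i$ and we are done. Otherwise put
\[
\alpha:=T/\beta,\qquad\delta:=6K_0T^d,\qquad s:=d-\delta.
\]
By (iii) and the inequality $1-e^{-x}\leq x$, we have $\alpha<1$ and
\begin{equation}\label{eq:alpha}
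T^d\leq\alpha^d\leq\alpha^c\leq\frac1{K_2}\min\big\{1,\ (d-c)|\log\beta|\big\}.
\end{equation}
Since $\beta^d|\log\beta|<1$, it follows from \eqref{eq:constants} and \eqref{eq:alpha} that
\[
\delta\ \leq\ K_1\frac{T^d}{\beta^d|\log\beta|}\ =\ K_1\frac{\alpha^d}{|\log\beta|}\ \leq\ \frac{K_1}{K_2}(d-c)\ <\ d-c.
\]
This proves the last two inequalities in \eqref{eq:main} and shows that $c<s<d$. As $\tau_i^{-1}\leq T$ for every $i$,
\[
\sigma:=K_0\sum_i\tau_i^{-s}\leq K_0T^{s-c}\sum_i\tau_i^{-c}=K_0T^s.
\]

For the first condition in \eqref{eq:criterion}, let $u:=T^{d/2}$. By \eqref{eq:constants} and \eqref{eq:alpha}, $6K_0u\leq1$, so $\delta=6K_0u^2\leq u<1$. Therefore $T^{-\delta}=u^{-2\delta/d}\leq u^{-2u}\leq e^{2/e}<3$, and
\[
\sigma\leq K_0T^dT^{-\delta}<3K_0T^d=\delta/2\leq1-2^{-\delta},
\]
where the last step uses the concavity of $1-2^{-x}$ on $[0,1]$. For the second condition, $\alpha^s\leq\alpha^c\leq1/K_2<1/K_0$ gives
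\[
\sigma\leq K_0\alpha^s\beta^s<\beta^s\leq(\diam B/D)^s.
\]
Theorem \ref{thm:criterion} yields $\dim_H(B\cap\bigcap_iC_i)\geq s$, which is the first inequality in \eqref{eq:main}.
\end{proof}

\section{Application: Finite patterns in thick sets}\label{sec:patterns}

Falconer and Yavicoli used their theorem to find, in a set of thickness $\tau$, small copies of all patterns with up to a constant times $\tau^d/\log\tau$ points. The same order of magnitude comes directly from Theorem \ref{thm:criterion}, with a constant that depends only on $d$ once $\tau$ is large in terms of $\diam C/\diam B$.

\begin{corollary}[Patterns]
Let $C\subset\R^d$ be compact with thickness $\tau\in(e,\infty)$, let $B$ be a ball disjoint from $E$, and put $b:=\diam B/(2\diam C)$. If $P\subset\R^d$ is a non-empty finite set with $\diam P\leq\frac14\diam B$ and
\[
\#P\leq\frac{\tau^d}{2eK_0}\min\Big\{\frac1{\log\tau},\ b^d\Big\},
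\]
then $\dim_H\{x:\ x+P\subset C\}\geq d-1/\log\tau>0$.
\end{corollary}

\begin{proof}
We may assume that $0\in P$. The open ball with the same centre as $B$ and half its radius is disjoint from $E-p$ for each $p\in P$. Apply Theorem \ref{thm:criterion} to this ball and the sets $C-p$, with $s:=d-1/\log\tau$. Here $\tau^{-s}=e\tau^{-d}$, so $\sigma\leq\frac12\min\{d-s,\,b^d\}$. Since $d-s<1$ we have $\frac12(d-s)\leq1-2^{s-d}$. Since $B$ lies in the convex hull of $C$ we have $b<1$, so $\frac12b^d<b^s$. Thus \eqref{eq:criterion} holds, and $\bigcap_{p\in P}(C-p)$ has dimension at least $s$.
\end{proof}

\end{document}
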